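\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}
\title[A short proof for Schr\"odinger with derivative]
{A short proof of global well-posedness for the Schr\"odinger equation with derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Colliander, Keel, Staffilani, Takaoka and Tao that the derivative nonlinear Schr\"odinger equation on the line is globally well-posed in $H^s$, $s>\frac12$, for data of mass less than $2\pi$. We smooth the solution by solving a Riccati equation. This produces an exactly conserved energy, whose coercivity follows from one integration by parts and the sharp Gagliardo--Nirenberg inequality. Apart from that inequality, only the local theory is quoted. The proof also covers $s=\frac12$, and for $s\le1$ it bounds the $H^s$ norm uniformly in time.
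\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary passage from local to global well-posedness for the initial value problem
\begin{equation}\label{ivp}
\left\{\begin{array}{l}
i u_t+u_{xx}=i\lambda(|u|^2u)_x,\\
u(0,x)=u_0(x),\qquad x\in\R,\ t\in\R,
\end{array}\right.
\end{equation}
with $\lambda$ real. The $L^2$ norm is invariant under both the flow and the scaling of \eqref{ivp}, and we assume that
\begin{equation}\label{small}
|\lambda|\,\|u_0\|_{L^2}^2<2\pi .
\end{equation}

\begin{theorem}\label{main}
Let $s\ge\frac12$. On the set of data $u_0\in H^s$ obeying \eqref{small}, the problem \eqref{ivp} is globally well-posed: the local solution extends to all of $\R$, and $u_0\mapsto u$ is locally Lipschitz into $C([-t_0,t_0];H^s)$ for every $t_0>0$. Moreover,
\begin{equation}\label{bound}
\|u(t)\|_{\dot H^\sigma}\le C\|u_0\|_{\dot H^\sigma}
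\end{equation}
for all $t$ and all $0<\sigma\le\min(s,1)$, where $C$ depends only on $|\lambda|\|u_0\|_{L^2}^2$.
\end{theorem}

For $s>\frac12$ the well-posedness statement is the main theorem of Colliander, Keel, Staffilani, Takaoka and Tao \cite{ckstt2}. Our contribution is the proof.

Let us review what is known. Hayashi and Ozawa \cite{ho} obtained global $H^1$ solutions under \eqref{small}. Takaoka \cite{tak1} proved local well-posedness for $s\ge\frac12$; below this exponent the data-to-solution map is not uniformly continuous \cite{bl}. Under \eqref{small}, the local solutions were shown to be global for $s>\frac{32}{33}$ in \cite{tak2}, and then by the I-method for $s>\frac23$ in \cite{ckstt1}, for $s>\frac12$ in \cite{ckstt2}, and for $s=\frac12$ by Miao, Wu and Xu \cite{mwx}. Wu \cite{wu} and Guo and Wu \cite{gw} replaced $2\pi$ by $4\pi$, in $H^1$ and $H^{1/2}$ respectively. The I-method proofs rest on multilinear space-time estimates for the increment of a modified energy.

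A second line of work uses the Lax pair of Kaup and Newell \cite{kn}. It follows Koch and Tataru \cite{kt} and Killip, Vi\c san and Zhang \cite{kvz}, who controlled Sobolev norms for other integrable equations by integrating or summing the logarithm of the transmission coefficient, or perturbation determinant, over the spectral parameter. For \eqref{ivp} with small mass see Klaus and Schippa \cite{ks} and Tang and Xu \cite{tx}. Bahouri and Perelman \cite{bp} removed the mass restriction in $H^{1/2}$ by means of profile decompositions and B\"acklund transformations. Uniform $H^s$ bounds \cite{blp}, equicontinuity of orbits \cite{hkv} and well-posedness in $L^2$ \cite{hknv} are now known for every mass.

The work closest to ours is that of Killip, Ntekoume and Vi\c san \cite{knv}, who treat mass below $4\pi$. They estimate Littlewood--Paley pieces of the Lax operator in Hilbert--Schmidt and operator norms, and compare its Fredholm determinant with the exponential of its trace, to prove equicontinuity of orbits. A second argument turns equicontinuity into Sobolev bounds. The conservation of the determinant is a further ingredient, taken from \cite{ks,tx}.

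Our argument is as follows. Take $\lambda=1$. We split $u=f+g$, where the smooth part $f$ solves the Riccati equation
\begin{equation}\label{ric}
f+f_x=u+\tfrac i2\,\bar u f^2 .
\end{equation}
Thus $f$ is a nonlinear substitute for the smoothed function $Iu$ of the I-method. The quantity $E(u)=\Re\int\bar u g\,dx$ is exactly conserved, and it satisfies the identity
\begin{equation}\label{key}
E(u)=\int|g|^2\,dx-\frac12\int|f|^2\,\Im(g\bar f)\,dx .
\end{equation}
If $u$ has mass below $2\pi$ and little of it lies at high frequencies, the sharp Gagliardo--Nirenberg inequality shows that the first term dominates the second. Hence $E(u)$ measures the high-frequency mass of $u$. Applying this at every scale gives \eqref{bound}.

The conserved quantity is not new. Equation \eqref{ric} is the Riccati form of the Kaup--Newell spectral problem, and the derivation of conservation laws from such equations is classical \cite{mgk,wsk}. Up to normalization, $E$ is the combination of the mass and the logarithm of the determinant used in \cite{knv}, although we do not need this fact. Rescaling to make a high-frequency norm small is used in \cite{hknv}, and the integration over scales comes from \cite{kt,kvz}. What we have not found in the literature is the identity \eqref{key} and the resulting direct proof of coercivity up to mass $2\pi$. With it, the a priori bound needs no space-time estimates, frequency decompositions, determinants, series expansions or compactness arguments.

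\begin{remark}
Our proof uses the algebraic structure of \eqref{ivp}. Unlike the method of \cite{ckstt2}, it does not extend to the non-integrable quintic equations mentioned in that paper. Nor does it recover the results quoted above for mass $2\pi$ and larger.
\end{remark}

\section{Notation and Known Facts}

The case $\lambda=0$ is linear. Otherwise we replace $u$ by $|\lambda|^{1/2}u(t,\pm x)$, with the sign of $\lambda$, and so assume from now on that $\lambda=1$. The equation is then
\begin{equation}\label{dnls}
u_t=(iu_x+|u|^2u)_x .
\end{equation}
A solution in $C(J;H^2)$, where $J$ is an interval, belongs to $C^1(J;L^2)$. It conserves the mass $\int|u|^2\,dx$, because $(|u|^2)_t=\big(\frac32|u|^4-2\Im(\bar uu_x)\big)_x$.

We write $\|h\|_p$ for the $L^p(\R)$ norm and $\hat h$ for the unitary Fourier transform. For $\sigma>0$ we put $\|h\|_{\dot H^\sigma}=\||\xi|^\sigma\hat h\|_2$ and $\|h\|_{H^\sigma}^2=\|h\|_2^2+\|h\|_{\dot H^\sigma}^2$. The Fourier multiplier
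$$T:=(1+\partial_x)^{-1}$$
is an isometry from $L^2$ onto $H^1$. We measure high frequencies by the norm
$$\omega(h):=\|h-Th\|_2=\|\partial_xTh\|_2
=\Big(\int\frac{\xi^2}{1+\xi^2}\,|\hat h(\xi)|^2\,d\xi\Big)^{1/2},$$
which is at most $\min(\|h\|_2,\|h_x\|_2)$. The elementary inequality $\|v\|_\infty^2\le\|v\|_2\|v_x\|_2$ gives
\begin{equation}\label{sup}
\|Th\|_\infty^2\le\|h\|_2\,\omega(h)\le\|h\|_2^2 .
\end{equation}

We quote two results, both of which also underlie \cite{ckstt2}. The first is the sharp Gagliardo--Nirenberg inequality \cite{wei}:
\begin{equation}\label{gn}
\|h\|_6^3\le\frac2\pi\,\|h\|_2^2\,\|h_x\|_2,\qquad h\in H^1(\R).
\end{equation}
The second is the local theory. To state it, let $\mathcal Gh(x)=e^{-i\int_{-\infty}^x|h|^2}h(x)$, and let $X^{s,b}$ be the Bourgain space with norm $\|w\|_{s,b}=\|e^{-it\partial_x^2}w\|_{H^b_tH^s_x}$. Neither appears after this section.

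\begin{theorem}[Takaoka \cite{tak1}; see also \cite{gr}]\label{lwp}
Let $s\ge\frac12$ and $A>0$. There is $\tau=\tau(s,A)>0$ such that for each $u_0\in H^s$ with $\|u_0\|_{H^{1/2}}<A$, equation \eqref{dnls} has a solution $u\in C([-\tau,\tau];H^s)$ with datum $u_0$, and the map $u_0\mapsto u$ is locally Lipschitz between these spaces. The solution is unique in the sense that $w=\mathcal Gu$ is the only solution in $X^{1/2,5/8}$, restricted to $[-\tau,\tau]$, of
$$iw_t+w_{xx}=-iw^2\bar w_x-\tfrac12|w|^4w,\qquad w(0)=\mathcal Gu_0 .$$
In particular it does not depend on $s$.
\end{theorem}

\begin{remark}
The theorem is often stated with $\tau$ depending on $\|u_0\|_{H^s}$. The form above includes the usual persistence of regularity, which comes from the same contraction argument. Indeed, $\mathcal G^{\pm1}$ are Lipschitz on bounded subsets of $H^s$, and for $b>\frac12$ the $X^{1/2,-1/4}$ norms of $w_1w_2\partial_x\bar w_3$ and $w_1w_2w_3\bar w_4\bar w_5$ are at most $C\prod_j\|w_j\|_{1/2,b}$; see \cite[Section 3]{gr} with $r=2$. Since $(1+|\sum\xi_j|)^{s-1/2}\le C_s\sum(1+|\xi_j|)^{s-1/2}$, their $X^{s,-1/4}$ norms are at most
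$$C_s\sum_j\|w_j\|_{s,b}\prod_{k\ne j}\|w_k\|_{1/2,b}.$$
For $b=\frac58$ the Duhamel integral gains a factor $\tau^{1/8}$. The last bound is linear in the higher norm, so the smallness required of $\tau$ depends only on $s$ and $A$.
\end{remark}

\section{The Riccati Transformation, energy and the conservation law}

We first reduce Theorem \ref{main} to an estimate for $H^2$ solutions.

\begin{proposition}\label{global}
For each $0<m<2\pi$ there is $C_m\ge1$ with the following property. If $u\in C(J;H^2)$ solves \eqref{dnls} on an interval $J\ni0$ and $\|u(0)\|_2^2\le m$, then
$$\|u(t)\|_{\dot H^\sigma}\le C_m\|u(0)\|_{\dot H^\sigma}\qquad\text{for all }t\in J,\ 0<\sigma\le1 .$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{global}]
Fix $0<m<2\pi$ and $A>0$. It suffices to treat data in the open set
$$\mathcal B=\{u_0\in H^s:\ \|u_0\|_2^2<m,\ \ C_m\|u_0\|_{H^{1/2}}<A\}.$$
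If $u_0\in\mathcal B\cap H^{s+2}$, the proposition and mass conservation keep $\|u(t)\|_{H^{1/2}}$ below $A$. Theorem \ref{lwp} can then be iterated with a fixed step, and gives a global $H^{s+2}$ solution.

Now let $\tau=\tau(s,A)$. Suppose that the solution map is defined and locally Lipschitz from $\mathcal B$ to $C([-k\tau,k\tau];H^s)$, as it is for $k=1$. Since $\mathcal B\cap H^{s+2}$ is dense in $\mathcal B$, mass conservation and \eqref{bound}, with $C=C_m$, hold on this interval for all data in $\mathcal B$. Hence $\|u(\pm k\tau)\|_{H^{1/2}}<A$, and Theorem \ref{lwp} takes us from $k$ to $k+1$. The theorem follows by induction.
\end{proof}

Next we solve \eqref{ric}. Since $\sqrt{2\pi}<3$, it is enough to work in the open set
$$\mathcal U:=\{u\in L^2:\ \|u\|_2<3,\ \ \omega(u)<\tfrac1{500}\}.$$

\begin{lemma}\label{exist}
For each $u\in\mathcal U$, equation \eqref{ric} has a unique solution $f\in H^1$ with $\|f\|_\infty\le\frac16$. It satisfies
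\begin{equation}\label{fest}
\|f\|_\infty^2\le12\,\omega(u),\qquad\|f-Tu\|_2\le18\,\omega(u),
\end{equation}
and the map $u\mapsto f$ is $C^1$ (over $\R$) from $\mathcal U$ to $H^1$.
\end{lemma}

\begin{proof}
The equation says that $f=\Phi(u,f):=T(u+\frac i2\bar uf^2)$. By \eqref{sup} we have $\|Tu\|_\infty^2\le3\omega(u)<12^{-2}$, and on the ball $\|f\|_\infty\le\frac16$,
$$\|\Phi(u,f)-\Phi(u,\tilde f)\|_\infty\le\tfrac32\|f^2-\tilde f^2\|_\infty\le\tfrac12\|f-\tilde f\|_\infty .$$
So $\Phi(u,\cdot)$ is a contraction of this ball, and its fixed point obeys $\|f\|_\infty\le2\|Tu\|_\infty<\frac16$. This gives the first bound in \eqref{fest}. The second follows from $\|f-Tu\|_2\le\frac32\|f\|_\infty^2$.

Finally, $\Phi$ is a continuous polynomial map from $L^2\times L^\infty$ to $H^1\subset L^\infty$, and $D_f\Phi$ has norm at most $\frac12$ on $L^\infty$ at the fixed point. By the implicit function theorem $u\mapsto f$ is $C^1$ into $L^\infty$, and then into $H^1$ because $f=\Phi(u,f)$.
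\end{proof}

\begin{definition}
For $u\in\mathcal U$, with $f$ as in Lemma \ref{exist}, the energy of $u$ is
$$E(u):=\Re\int\bar u\,(u-f)\,dx .$$
\end{definition}

\begin{lemma}\label{cons}
If $u\in C(J;H^2)$ solves \eqref{dnls} and $u(t)\in\mathcal U$ for all $t\in J$, then $E(u(t))$ is constant on $J$.
\end{lemma}

\begin{proof}
We use the Kaup--Newell compatibility conditions in the following form. Set
$$b=|u|^2-i,\qquad K=iu_x+bu,\qquad L=-i\bar u_x+b\bar u .$$
By \eqref{dnls}, $K_x=u_t-iu_x$ and $L_x=\bar u_t-i\bar u_x$. Therefore
\begin{equation}\label{zc}
u_t=K_x+K-bu,\qquad\bar u_t=L_x-L+b\bar u,\qquad\bar uK-uL=ib_x .
\end{equation}
By Lemma \ref{exist}, $f\in C^1(J;H^1)$. We claim that $f_t$ equals the $H^1$ function
$$V:=K-bf+\tfrac i2Lf^2 .$$
Substituting $f_x=u-f+\frac i2\bar uf^2$, we find
\begin{align*}
V_x&=K_x-bu+(b-b_x+iuL)f+\tfrac i2(L_x-b\bar u-2L)f^2-\tfrac12\bar uLf^3,\\
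(1-i\bar uf)V&=K-(b+i\bar uK)f+\tfrac i2(L+2b\bar u)f^2+\tfrac12\bar uLf^3 .
\end{align*}
Adding these and using \eqref{zc} gives
$$(\partial_x+1-i\bar uf)V=u_t+\tfrac i2\bar u_tf^2 .$$
Differentiating \eqref{ric} in time shows that $f_t$ satisfies the same equation. Thus $R=f_t-V$ obeys $R=T(i\bar ufR)$, and \eqref{sup} gives $\|R\|_\infty\le\frac12\|R\|_\infty$. This proves the claim.

Now \eqref{zc} and \eqref{ric} yield
$$(\bar uf)_t=(L_x-L+b\bar u)f+\bar uV=L_xf+L(f_x-u)+\bar uK=(Lf+i|u|^2)_x .$$
As $L,f,u\in H^1$, the right side has integral zero. So $\int\bar uf\,dx$ is constant, and the lemma follows from mass conservation.
\end{proof}

The remaining ingredient is the comparison of $E$ with $\omega^2$. This is where the number $2\pi$ enters.

\begin{lemma}\label{coer}
For each $0<m<2\pi$ there are $0<\delta<\frac1{500}$ and $C_0\ge1$ such that
$$C_0^{-1}\omega(u)^2\le E(u)\le C_0\,\omega(u)^2$$
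whenever $\|u\|_2^2\le m$ and $\omega(u)\le\delta$.
\end{lemma}

\section{An identity for $E$ and proof of Lemma \ref{coer}}

Choose $0<\delta<\frac1{500}$ so small that
$$\theta:=\frac1{2\pi}(\sqrt m+18\delta)^2(1+12\delta)<1 .$$
Let $u$ be as in the lemma, and put $g=u-f$ and $\rho=|f|$. By \eqref{fest},
\begin{equation}\label{rho}
\|\rho\|_\infty^2\le12\delta,\qquad\|\rho\|_2\le\sqrt m+18\delta<\sqrt{2\pi},\qquad\|g\|_2\le19\,\omega(u).
\end{equation}
In terms of $g$, equation \eqref{ric} reads
\begin{equation}\label{fx}
f_x=g+\tfrac i2\bar gf^2+\tfrac i2|f|^2f .
\end{equation}
Write $f=\rho e^{i\varphi}$, with $\varphi=0$ where $f=0$, and $g=(g_1+ig_2)e^{i\varphi}$ with $g_1,g_2$ real. Since $f\in H^1$, we have $\rho\in H^1$ and $\rho_x=\Re(e^{-i\varphi}f_x)$ almost everywhere; on the set $\{f=0\}$ both sides vanish almost everywhere. Hence \eqref{fx} gives
\begin{equation}\label{rhox}
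\rho_x=g_1+\tfrac12\rho^2g_2 .
\end{equation}
Multiply this by $\rho$ and integrate. As $\int\rho\rho_x\,dx=0$, we obtain
$$E(u)=\Re\int(\bar g+\bar f)g\,dx=\|g\|_2^2+\int\rho g_1\,dx=\|g\|_2^2-\frac12\int\rho^3g_2\,dx ,$$
which is \eqref{key}.

The last term involves only $g_2$, whereas $\rho_x$ is essentially $g_1$. By \eqref{gn}, \eqref{rhox} and \eqref{rho},
\begin{equation}\label{six}
\tfrac12\|\rho\|_6^3\le\frac{\|\rho\|_2^2}{\pi}\big(\|g_1\|_2+6\delta\|g_2\|_2\big).
\end{equation}
Since $\|g_1\|_2\|g_2\|_2\le\frac12\|g\|_2^2$, it follows that
\begin{equation}\label{Eg}
\big|E(u)-\|g\|_2^2\big|\le\tfrac12\|\rho\|_6^3\,\|g_2\|_2
\le\frac{\|\rho\|_2^2}{\pi}\Big(\frac12+6\delta\Big)\|g\|_2^2\le\theta\|g\|_2^2 .
\end{equation}

It remains to bound $\omega(u)$ by $\|g\|_2$. The right side of \eqref{six} is at most $3\|g\|_2$, so \eqref{fx} gives $\|f_x\|_2\le(1+6\delta+3)\|g\|_2\le5\|g\|_2$. Therefore
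$$\omega(u)\le\omega(g)+\omega(f)\le\|g\|_2+\|f_x\|_2\le6\|g\|_2 .$$
Together with \eqref{rho} and \eqref{Eg}, this shows that
$$\frac{1-\theta}{36}\,\omega(u)^2\le E(u)\le2\cdot19^2\,\omega(u)^2,$$
and the lemma is proved. \qed

\section{Proof of Proposition \ref{global}}

Let $\delta$ and $C_0$ be given by Lemma \ref{coer}, and put $C_m=3C_0/\delta$. We first show that every solution as in the proposition satisfies
\begin{equation}\label{unit}
\omega(u(t))\le C_m\,\omega(u(0))\qquad\text{for all }t\in J .
\end{equation}
Recall that $\|u(t)\|_2^2\le m$ on $J$. If $\omega(u(0))\ge\delta/C_0$, then \eqref{unit} holds because $\omega(u(t))\le\|u(t)\|_2<3$. Suppose instead that $\omega(u(0))<\delta/C_0$. On any subinterval containing $0$ on which $\omega(u(t))\le\delta$, Lemmas \ref{cons} and \ref{coer} give
$$\omega(u(t))^2\le C_0E(u(t))=C_0E(u(0))\le C_0^2\,\omega(u(0))^2<\delta^2 .$$
The continuous function $\omega(u(t))$ therefore never reaches $\delta$. So this estimate holds on all of $J$, which proves \eqref{unit}.

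For every $N>0$, the function $N^{-1/2}u(N^{-2}t,N^{-1}x)$ is an $H^2$ solution of \eqref{dnls} on $N^2J$ with the same mass as $u$. Applying \eqref{unit} to it, we get
\begin{equation}\label{scales}
\int\frac{\xi^2}{N^2+\xi^2}\,|\hat u(t,\xi)|^2\,d\xi\le C_m^2\int\frac{\xi^2}{N^2+\xi^2}\,|\hat u(0,\xi)|^2\,d\xi
\end{equation}
for all $t\in J$ and $N>0$. If $0<\sigma<1$, we multiply \eqref{scales} by $N^{2\sigma-1}$ and integrate in $N$, using
$$\int_0^\infty\frac{\xi^2\,N^{2\sigma-1}}{N^2+\xi^2}\,dN=c_\sigma|\xi|^{2\sigma},\qquad0<c_\sigma<\infty .$$
If $\sigma=1$, we multiply \eqref{scales} by $N^2$ and let $N\to\infty$. In both cases we obtain $\|u(t)\|_{\dot H^\sigma}\le C_m\|u(0)\|_{\dot H^\sigma}$. This proves Proposition \ref{global}, and with it Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{blp} H. Bahouri, T. M. Leslie and G. Perelman, \emph{$H^s$ bounds for the derivative nonlinear Schr\"odinger equation}, arXiv:2107.12297.

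\bibitem{bp} H. Bahouri and G. Perelman, \emph{Global well-posedness for the derivative nonlinear Schr\"odinger equation}, Invent. Math. \textbf{229} (2022), 639--688.

\bibitem{bl} H. Biagioni and F. Linares, \emph{Ill-posedness for the derivative Schr\"odinger and generalized Benjamin--Ono equations}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3649--3659.

\bibitem{ckstt1} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global well-posedness for Schr\"odinger equations with derivative}, SIAM J. Math. Anal. \textbf{33} (2001), 649--669.

\bibitem{ckstt2} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{A refined global well-posedness result for Schr\"odinger equations with derivative}, SIAM J. Math. Anal. \textbf{34} (2002), 64--86.

\bibitem{gr} A. Gr\"unrock, \emph{Bi- and trilinear Schr\"odinger estimates in one space dimension with applications to cubic NLS and DNLS}, Int. Math. Res. Not. (2005), 2525--2558; arXiv:math/0505457.

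\bibitem{gw} Z. Guo and Y. Wu, \emph{Global well-posedness for the derivative nonlinear Schr\"odinger equation in $H^{1/2}(\R)$}, Discrete Contin. Dyn. Syst. \textbf{37} (2017); arXiv:1606.07566.

\bibitem{hknv} B. Harrop-Griffiths, R. Killip, M. Ntekoume and M. Vi\c san, \emph{Global well-posedness for the derivative nonlinear Schr\"odinger equation in $L^2(\R)$}, arXiv:2204.12548.

\bibitem{hkv} B. Harrop-Griffiths, R. Killip and M. Vi\c san, \emph{Large-data equicontinuity for the derivative NLS}, Int. Math. Res. Not. (2023), 4601--4642.

\bibitem{ho} N. Hayashi and T. Ozawa, \emph{On the derivative nonlinear Schr\"odinger equation}, Physica D \textbf{55} (1992), 14--36.

\bibitem{kn} D. J. Kaup and A. C. Newell, \emph{An exact solution for a derivative nonlinear Schr\"odinger equation}, J. Math. Phys. \textbf{19} (1978), 798--801.

\bibitem{knv} R. Killip, M. Ntekoume and M. Vi\c san, \emph{On the well-posedness problem for the derivative nonlinear Schr\"odinger equation}, Anal. PDE \textbf{16} (2023); arXiv:2101.12274.

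\bibitem{kvz} R. Killip, M. Vi\c san and X. Zhang, \emph{Low regularity conservation laws for integrable PDE}, Geom. Funct. Anal. \textbf{28} (2018), 1062--1090.

\bibitem{ks} F. Klaus and R. Schippa, \emph{A priori estimates for the derivative nonlinear Schr\"odinger equation}, Funkcial. Ekvac. \textbf{65} (2022), 329--346.

\bibitem{kt} H. Koch and D. Tataru, \emph{Conserved energies for the cubic nonlinear Schr\"odinger equation in one dimension}, Duke Math. J. \textbf{167} (2018), 3207--3313.

\bibitem{mwx} C. Miao, Y. Wu and G. Xu, \emph{Global well-posedness for Schr\"odinger equation with derivative in $H^{1/2}(\R)$}, J. Differential Equations \textbf{251} (2011), 2164--2195.

\bibitem{mgk} R. M. Miura, C. S. Gardner and M. D. Kruskal, \emph{Korteweg--de Vries equation and generalizations. II. Existence of conservation laws and constants of motion}, J. Math. Phys. \textbf{9} (1968), 1204--1209.

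\bibitem{tak1} H. Takaoka, \emph{Well-posedness for the one-dimensional nonlinear Schr\"odinger equation with the derivative nonlinearity}, Adv. Differential Equations \textbf{4} (1999), 561--580.

\bibitem{tak2} H. Takaoka, \emph{Global well-posedness for Schr\"odinger equations with derivative in a nonlinear term and data in low-order Sobolev spaces}, Electron. J. Differential Equations (2001), no. 42, 1--23.

\bibitem{tx} X. Tang and G. Xu, \emph{Microscopic conservation laws for the derivative nonlinear Schr\"odinger equation}, arXiv:2012.04805.

\bibitem{wsk} M. Wadati, H. Sanuki and K. Konno, \emph{Relationships among inverse method, B\"acklund transformation and an infinite number of conservation laws}, Progr. Theoret. Phys. \textbf{53} (1975), 419--436.

\bibitem{wei} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. \textbf{87} (1983), 567--576.

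\bibitem{wu} Y. Wu, \emph{Global well-posedness on the derivative nonlinear Schr\"odinger equation}, Anal. PDE \textbf{8} (2015), 1101--1112.

\end{thebibliography}

\end{document}
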